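\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\pt}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Schwarzian Cocycles on $\Diff(S^1)$:\\ All Degrees, and No Regularity in Degree One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The differentiable cohomology of $\Diff_+(S^1)$ relative to $PSL(2,\R)$, with coefficients in differential operators between tensor densities, is computed in every degree and for all weights. In degree one, every cocycle of the abstract group is shown to be differentiable. We also classify the abstract 1-cocycles with values in arbitrary continuous operators. Exactly six non-local classes vanish on $PSL(2,\R)$.
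\end{abstract}

\section{Introduction}

\pt{1.1.} Let $G$ be the group of smooth orientation-preserving diffeomorphisms of $\mathbf{RP}^1\cong S^1$, and let $K=PSL(2,\R)\subset G$. In an affine coordinate $x$, the Schwarzian derivative is
$$S(f)=\frac{f'''}{f'}-\frac32\Big(\frac{f''}{f'}\Big)^2 .$$
Two of its properties serve as a model for everything below:

(a) $f\mapsto S(f^{-1})$ is a 1-cocycle with values in quadratic differentials;

(b) this cocycle vanishes exactly on $K$.

\noindent The classical two-point function
\begin{equation}\label{Lam}
\Lambda_f(x,y)=\frac{g'(x)g'(y)(x-y)^2}{(g(x)-g(y))^2},\qquad g=f^{-1},
\end{equation}
has multiplicative versions of both properties. It underlies the Grunsky kernel and the Liouville cocycle (see e.g.\ \cite{N}).

\pt{1.2.} Bouarroudj and Ovsienko \cite{BO} studied the first differentiable cohomology of $G$, vanishing on $K$, with coefficients in the module $\cD_{\lambda,\mu}$ of differential operators from $\lambda$-densities to $\mu$-densities. They found three families of cocycles and two isolated ones. Bouarroudj \cite{B} treated the second $sl(2)$-relative cohomology of the Lie algebra of vector fields.

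The absolute cohomology of formal vector fields with these coefficients is due to Feigin and Fuchs \cite{FF1}. Extensions of weight modules over the Witt algebra were studied in \cite{MP}, and 2-cocycles on $G$ with values in densities in \cite{OR}. All the cochains on $G$ in these works are assumed differentiable.

\pt{1.3.} We extend the theorem of \cite{BO} in two directions. First, we compute the relative cohomology of the group in all degrees, with an integral formula for the cocycles. The algebraic input is the Feigin--Fuchs calculation, which we recall; what is added is the passage to relative cohomology and to the group. The answer corrects the lists of \cite{BO} and \cite{B}.

Second, in degree one we drop all assumptions on the dependence of a cocycle on the diffeomorphism, and we allow arbitrary continuous operators as values. This cannot be done in degree two (Section 8).

\section{Modules of operators and their cochains}

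\pt{2.1.} For $\lambda\in\R$, let $\cF_\lambda$ be the Fr\'echet space of smooth $\lambda$-densities, with
$$f\cdot\phi=(\phi\circ f^{-1})\,\big((f^{-1})'\big)^\lambda,\qquad L_X\phi=X\phi'+\lambda X'\phi .$$
We write $\exp tX$ for the flow of $-X$, so that its action has derivative $L_X$.

Let $\cH_{\lambda,\mu}$ be the space of all continuous linear operators $\cF_\lambda\to\cF_\mu$, with the action $f\cdot A=f\circ A\circ f^{-1}$. It contains $\cD_{\lambda,\mu}=\bigcup_s\cD^s_{\lambda,\mu}$, where $s$ is the order. Throughout,
$$k=\mu-\lambda .$$

\pt{2.2.} A $q$-cochain with values in a module $M$ is an equivariant map $C:G^{q+1}\to M$, and $\delta C=\sum(-1)^iC(\dots,\hat g_i,\dots)$. The cochain is {\it relative} if it depends only on the cosets $g_iK$. It is {\it differentiable} if it takes values in some $\cD^s_{\lambda,\mu}$ and its coefficients at $x$ are smooth functions of finite jets of $g_0^{-1},\dots,g_q^{-1}$ at $x$. We write $H^q_{\rm diff}$ for the cohomology of differentiable cochains, and $H^q$ when no regularity is imposed.

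In degree one we put $C(f)=C(1,f)$. The cocycle identity is then $C(fg)=C(f)+f\cdot C(g)$, and $\delta A(f)=f\cdot A-A$. The space $H^1(G,K;M)$ consists of the classes in $H^1(G;M)$ whose restriction to $K$ is zero.

\pt{2.3.} Let $o$ be the point $x=\infty$, with coordinate $z=-1/x$. Let $P\subset G$ be its stabilizer and $\fp$ the Lie algebra of smooth vector fields vanishing at $o$. For $X\in\fp$, let $\chi(X)$ be the derivative of $X$ at $o$.

Put $e_i=z^{i+1}d/dz$, and let $L_n$ be the span of the $e_i$ with $i\ge n$. Cochains of $L_n$ are always assumed to depend on finite jets. The group $B=P\cap K$ is connected, and its Lie algebra $\fb$ is spanned by $e_0=-x\,d/dx$ and $e_1=d/dx$.

For $A\in\cH_{\lambda,\mu}$ put $A_o(\phi)=(A\phi)(o)$. These functionals fill the space $E$ of distributions on the circle. Those coming from $\cD^s_{\lambda,\mu}$ fill a finite-dimensional space $V^s$, and $V=\bigcup V^s$ is the space of distributions supported at $o$. All these spaces are $P$-modules, and
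\begin{equation}\label{actE}
X\cdot T=\mu\chi(X)\,T-T\circ L_X\qquad(X\in\fp,\ T\in E).
\end{equation}
Every $T\in E$ equals $A_o$ for exactly one rotation-invariant operator $A=A^T$. This operator is differential if and only if $T\in V$.

\section{The main results}

\pt{3.1.} Let $\pi_p=(3p^2+p)/2$, $p\in\mathbf Z$, be the pentagonal numbers. A pair $(\lambda,\mu)$ with $k\in\mathbf Z$ is called
\begin{itemize}
\item {\it stable of index} $p\ge0$ if $\pi_p\le k<\pi_{-p-1}$;
\item {\it exceptional of index} $p\ge1$ if $\pi_{-p}\le k<\pi_p$ and
\begin{equation}\label{exc}
4(\lambda+\mu-1)^2=m^2(12k+13-9m^2)
\end{equation}
for some integer $m$ with $0\le m<p$ and $m\equiv p-1\pmod 2$;
\item {\it resonant} if $k\ge1$ and $\lambda+\mu=1$.
\end{itemize}
Put $b_q=1$ if $(\lambda,\mu)$ is stable of index $q$, or exceptional of index $q$ or $q+1$. Put $b_q=0$ for all other real pairs.

\begin{theorem}
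For all $\lambda,\mu\in\R$ and all $q\ge0$,
$$\dim H^q_{\rm diff}(G,K;\cD_{\lambda,\mu})=b_q,$$
with two exceptions, both for resonant pairs:

{\rm (a)} if $k\le4$, the first cohomology is zero;

{\rm (b)} if $k\ge5$, the second cohomology has dimension $b_2+1$.
\end{theorem}

Cocycles representing all these classes are given by the integral (\ref{int}).

\begin{corollary}
For generic $\lambda$, the $q$-th cohomology is $\R$ for the $2q+1$ integers $k$ with $\frac{3q^2+q}2\le k\le\frac{3q^2+5q}2$, and is zero for all other $k$.
\end{corollary}

For $q=1$, Theorem 1 gives the list of \cite{BO} together with two further pairs, case (c) below. Their infinitesimal versions occur in \cite{FF1}, and the group cocycles are written out in the Appendix. For $q=2$, it agrees with the Lie algebra calculation of \cite{B} except at the resonant pairs with $k\ge16$, which are listed there as trivial (see 5.4).

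\pt{3.2.} In the next two theorems $G$ is an abstract group: cocycles need not be local, continuous or measurable.

\begin{theorem}
{\rm (i)} Every 1-cocycle $G\to\cD_{\lambda,\mu}$ is differentiable.

{\rm (ii)} The space $H^1(G,K;\cH_{\lambda,\mu})$ is one-dimensional when

{\rm (a)} $k\in\{2,3,4\}$ and $\lambda+\mu\ne1$;

{\rm (b)} $(\lambda,\mu)=(-4,1)$ or $(0,5)$;

{\rm (c)} $k=6$ and $\lambda=(-5\pm\sqrt{19})/2$;

{\rm (d)} $(\lambda,\mu)=(1,2),\ (-1,0),\ (1,0),\ (1,1),\ (0,0)$ or $(\frac12,\frac12)$,

\noindent and is zero otherwise. In cases {\rm (a)--(c)} it equals $H^1_{\rm diff}(G,K;\cD_{\lambda,\mu})$. In case {\rm (d)} it is generated by $C(f)\phi(x)=\int\kappa_f(x,y)\phi(y)\,dy$, with the following kernels:
\begin{equation}\label{six}
\begin{array}{c|c@{\qquad}c|c}
(\lambda,\mu)&\kappa_f&(\lambda,\mu)&\kappa_f\\ \hline
(1,2)&S(f^{-1})(x)&(1,1)&\partial_x\log\Lambda_f\\
(-1,0)&S(f^{-1})(y)&(0,0)&\partial_y\log\Lambda_f\\
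(1,0)&\log\Lambda_f&(\frac12,\frac12)&(\Lambda_f^{1/2}-1)/|x-y|
\end{array}
\end{equation}
\end{theorem}

The condition on $K$ can be removed too. Let $\sigma_0(f)=\log(f^{-1})'$, computed in the angular coordinate, let $\sigma_1=d\sigma_0$, and let $\sigma_2(f)=S(f^{-1})$. These are the classical cocycles with values in $\cF_0,\cF_1,\cF_2$.

\begin{theorem}
The space $H^1(G;\cD_{\lambda,\mu})$ has dimension $b_0+b_1$ and injects into $H^1(G;\cH_{\lambda,\mu})$. A basis of the quotient is formed by those of the six cocycles
\begin{equation}\label{rank}
\phi\mapsto\sigma_j(f)\int\phi\quad\text{in }\cH_{1,j},\qquad
\phi\mapsto\int\sigma_j(f)\phi\quad\text{in }\cH_{1-j,0}\qquad(j=0,1,2)
\end{equation}
that have the weights $(\lambda,\mu)$.
\end{theorem}

\pt{3.3. Proof of existence.} The kernel of an operator in $\cH_{\lambda,\mu}$ is a density of weights $(\mu,1-\lambda)$ on the torus. Since $\int:\cF_1\to\R$ is invariant, the maps (\ref{rank}) are cocycles. The first column of (\ref{six}) begins with their cases $j=2$, which vanish on $K$.

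The form $\Omega=dx\,dy/(x-y)^2$ is $K$-invariant, and $f\cdot\Omega=\Lambda_f\Omega$. The function $\Lambda_f$ is smooth and positive on the torus and equals $1$ on the diagonal. Hence $\log\Lambda_f$ and its two partial differentials are smooth cocycles vanishing on $K$.

The last kernel is $f\cdot|\Omega|^{1/2}-|\Omega|^{1/2}$, so it is also a cocycle vanishing on $K$. Near the diagonal it is $\mathrm{sgn}(x-y)$ times a smooth function. It therefore defines a continuous operator on smooth densities.

\section{Projective connections and integration of cocycles}

The projective connection $u=S(g^{-1})$ depends only on $gK$. For $m\ge3$, the $m$-jet of $g^{-1}$ at $o$, taken modulo $K$, carries the same information as the $(m-3)$-jet of $u$. These jets of $u$ form an affine space $\cA$.

The group $P$ acts on $\cA$ by the affine maps $u\mapsto p\cdot u+S(p^{-1})$. The action factors through the group $P_m$ of $m$-jets, whose Lie algebra is $L_0/L_m$. It is transitive, and the stabilizer of $0$ is $B$.

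Since $G$ is transitive on the circle, evaluation at $o$ identifies relative differentiable $q$-cochains with smooth $P_m$-equivariant maps $\cA^{q+1}\to V^s$, for large $s$ and $m>s$. On the other hand, the equivariant $V^s$-valued forms on $\cA=P_m/B$ make up the relative complex $C^*(L_0/L_m,\fb;V^s)$.

\begin{lemma}\label{vanest}
Integration over affine simplices,
\begin{equation}\label{int}
(I\omega)(u_0,\dots,u_q)=\int_{[u_0,\dots,u_q]}\omega,
\end{equation}
induces an isomorphism $H^q(L_0,\fb;V)\cong H^q_{\rm diff}(G,K;\cD_{\lambda,\mu})$.
\end{lemma}

\begin{proof}
This is van Est's argument (cf.\ \cite{F}); the affine structure replaces the usual compactness of the stabilizer. Fix $m$ and $s$. Consider the double complex of equivariant smooth families $\omega(u_0,\dots,u_p)$ of $V^s$-valued $q$-forms on $\cA$, with differentials $\delta$ and $d$.

Radial contraction of $\cA$ to $u_0$ is an equivariant homotopy for $d$. So the $d$-cohomology is concentrated in $q=0$, where it is the complex of cochains. The formula $(h\omega)(u_1,\dots,u_p)|_u=\omega(u,u_1,\dots,u_p)|_u$ is an equivariant homotopy for $\delta$. So the $\delta$-cohomology is concentrated in $p=0$, where it is the complex of equivariant forms. The two complexes therefore have isomorphic cohomology, which is finite-dimensional.

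By Stokes' formula, $I$ is a chain map. It has as left inverse the standard chain map from cochains to forms, which sends $C$ to
$$(w_1,\dots,w_q)\mapsto\sum_\tau\mathrm{sgn}(\tau)\,\partial_{t_1}\!\cdots\partial_{t_q}\big|_{t=0}C(u,u+t_1w_{\tau(1)},\dots,u+t_qw_{\tau(q)}).$$
Thus $I$ is injective on cohomology, hence bijective. Now pass to the limit in $m$ and $s$.
\end{proof}

\section{Verma modules and cohomology of vector fields}

In this section we prove Theorem 1.

\pt{5.1.} Let $v_j\in V$ be the functional giving the $j$-th Taylor coefficient in $z$, and put $v_j=0$ for $j<0$. By (\ref{actE}),
\begin{equation}\label{actV}
e_0v_j=(k-j)v_j,\qquad e_iv_j=\big(i(1-\lambda)-j-\lambda\big)v_{j-i}\quad(i\ge1).
\end{equation}
Let $\cC^*$ be the complex of $e_0$-invariant cochains of $L_1$ with values in $V$. Such a cochain sends $(e_{i_1},\dots,e_{i_q})$ to a multiple of $v_{k-i_1-\dots-i_q}$. So $\cC^*$ is finite-dimensional, and it is zero unless $k$ is a non-negative integer. We assume this for the rest of 5.1--5.3.

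\begin{proposition}[Feigin--Fuchs]\label{FF}
$\dim H^q(\cC^*)=b_q$.
\end{proposition}

We derive this form of their result from two published facts (see also the account in \cite{Mil}). Let $M(h)$ be the Verma module over the Witt algebra generated by a vector $v$ with $e_0v=hv$ and $e_iv=0$ for $i<0$. It is free over $U(L_1)$. If
$$h=\frac{(3r-2s)^2-1}{24}$$
with positive integers $r,s$, it has a singular vector $O_{r,s}v$, where $O_{r,s}=e_1^{rs}+\cdots\in U(L_1)$ has degree $rs$. This vector defines an embedding $M(h+rs)\to M(h)$.

\medskip\noindent{\bf Resolution} \cite{RW,FF2}. {\it The trivial module has a resolution with $M_0=M(0)$ and $M_p=M(\pi_{-p})\oplus M(\pi_p)$ for $p\ge1$. Every component of the differential is a non-zero multiple of one of these embeddings.}

\medskip\noindent{\bf Projection formula} \cite{FF2,Ke}. {\it In the module with basis $w_j$ $(j\in\mathbf Z)$ and action $e_iw_j=(\beta+j+i\alpha)w_{j+i}$, one has $O_{r,s}w_0=\rho\,w_{rs}$, where
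$$\rho^2=\prod_{a,b}\Big[\Big(\alpha+\beta-h+\frac{n^2}6\Big)^2-\frac{n^2(1+24\alpha)}{36}\Big],\qquad n=3a-2b.$$
Here $a$ runs from $\frac{1-r}2$ to $\frac{r-1}2$, and $b$ from $\frac{1-s}2$ to $\frac{s-1}2$, in unit steps.}

\medskip\noindent (This is formula (35) of \cite{Ke}, with $t=3/2$ and module parameters $-\alpha$, $\alpha+\beta$.)

\begin{proof}[Proof of Proposition \ref{FF}]
By the resolution, $H^*(\cC^*)$ is computed by $Q^p=\mathrm{Hom}_{L_0}(M_p,V)$. This space is spanned by $v_{k-\pi_{-p}}$ and $v_{k-\pi_p}$. By (\ref{actV}), the entries of $d_p:Q^{p-1}\to Q^p$ are non-zero multiples of the numbers $\rho$ with $\alpha=1-\lambda$ and $\beta=h-\mu$. The factors of $\rho^2$ become $\psi(n)/36$, where
$$\psi(n)=36(\lambda+\mu-1)^2-n^2(12k+13-n^2).$$
We need three of the entries:
$$\begin{array}{c|c|l}
\text{embedding}&(r,s)&\text{integers }n\ge0\text{ that occur}\\ \hline
M(\pi_{-p})\to M(\pi_{1-p})&(1,3p-2)&n\le3p-3,\ n\equiv p-1\ (\mathrm{mod}\ 2)\\
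M(\pi_{-p})\to M(\pi_{p-1})&(2p-1,1)&n\le3p-3,\ n\equiv0\ (\mathrm{mod}\ 3)\\
M(\pi_{p})\to M(\pi_{p-1})&(1,3p-1)&n\le3p-2,\ n\equiv p\ (\mathrm{mod}\ 2)
\end{array}$$
Suppose $Q^p\ne0$ with $p\ge1$, that is, $k\ge\pi_{-p}$. Two distinct zeros $n,n'\ge0$ of $\psi$ satisfy
$$n^2+n'^2=12k+13\ge18p^2-6p+13>2(3p-2)^2 .$$
So $\psi$ has at most one zero in $[0,3p-2]$.

If $k\ge\pi_p$, then $\dim Q^p=2$. The first and third entries cannot both vanish, so $d_p\neq0$. Since $\dim Q^0=1$ and $d_pd_{p-1}=0$, induction shows that $d_p$ has rank one. For a stable pair of index $p$ the complex ends with $Q^p$, so its only cohomology is $\R$ in degree $p$.

If $\pi_{-p}\le k<\pi_p$, the complex ends with a one-dimensional $Q^p$. It is acyclic when $d_p\ne0$. When $d_p=0$, it has cohomology $\R$ in degrees $p-1$ and $p$. Finally, $d_p=0$ means that the first two entries vanish. They must do so at the same $n$, so $n=3m$ with $0\le m<p$ and $m\equiv p-1\pmod 2$. The equation $\psi(3m)=0$ is (\ref{exc}).
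\end{proof}

\pt{5.2. Passage to relative cohomology.} The complex $\cC^*$ is dual to the degree $k$ part of the chain complex $\cC_*=\Lambda^*L_1\otimes\R[z]$. Here $e_iz^j=(j+\lambda(i+1))z^{i+j}$, $\deg e_i=i$ and $\deg z^j=j$.

Let $\epsilon$ be exterior multiplication by $e_1$, and let $\theta$ be the action of $e_1$, so that $\partial\epsilon+\epsilon\partial=\pm\theta$. The relative complex $C^*(L_0,\fb;V)$ is the annihilator in $\cC^*$ of the subcomplex
$$N=\epsilon\cC_*+\theta\cC_*=\epsilon\cC_*+\partial\epsilon\cC_* .$$

\begin{lemma}\label{N}
$H_q(N)=0$ for $q\ne1$. In degree $k$, the space $H_1(N)$ is $\R$ if the pair is resonant, and zero otherwise.
\end{lemma}

\begin{proof}
Put $\bar\cC_q=\cC_q/\epsilon\cC_{q-1}=\Lambda^q(L_1/\R e_1)\otimes\R[z]$. We first show that $\theta$ is injective on $\bar\cC_q$ for $q\ge1$. Since $[e_1,e_i]=(i-1)e_{i+1}$, we can identify $L_1/\R e_1$ with $\R[t]$ so that $e_1$ acts as multiplication by $t$. On the exterior power it then acts as multiplication by $t_1+\dots+t_q$. Injectivity follows by looking at the term of highest degree in the $t_i$.

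Let $\epsilon a+\partial\epsilon a'\in N_q$ be a cycle. Then $\partial\epsilon a=0$, so $\theta$ kills the image of $a$ in $\bar\cC_{q-1}$. For $q\ne1$ this forces $\epsilon a=0$, and the cycle is a boundary in $N$.

For $q=1$, we find that $H_1(N)$ is spanned by the $\epsilon a$ with $a\in\R[z]$ and $e_1a=0$. If such an $\epsilon a$ equals $\partial\epsilon a'$, then $\theta$ kills the image of $a'$ in $\bar\cC_1$. Hence $\epsilon a'=0$ and $a=0$. It remains to note that $e_1z^{k-1}=(\lambda+\mu-1)z^k$.
\end{proof}

\pt{5.3. Proof of Theorem 1.} By Lemma \ref{vanest}, we must find the homology of $\cC_*/N$ in degree $k$. By Lemma \ref{N}, it equals that of $\cC_*$, except for resonant pairs and $q=1,2$. For resonant pairs there is an exact sequence
$$0\to H_2(\cC_*)\to H_2(\cC_*/N)\to\R\to H_1(\cC_*)\to H_1(\cC_*/N)\to0 .$$
If $k\ge5$, then $b_1=0$, because (\ref{exc}) with $m=1$ is incompatible with resonance. This gives exception (b). If $k\le4$, then $b_1=1$ and $b_2=0$. Also $\bar\cC_2$ vanishes in degree $k$, since it starts with $e_2\wedge e_3$. So the map $\R\to H_1(\cC_*)$ is bijective, which gives exception (a). Theorem 1 is proved.

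\pt{5.4. Remarks.} 1) The extra resonant class can be seen directly. For $k\ge5$, the relative 1-cochains are spanned by one transvectant $J_\lambda$, polynomial in $\lambda$ (see the Appendix), and $\delta J_\lambda\neq0$ for generic $\lambda$. At resonance $J_\lambda$ is proportional to the coboundary of the Bol operator $d^k/dx^k$, so there are no non-zero 2-coboundaries. Divide $\delta J_\lambda$ by the highest possible power of $\lambda+\mu-1$ and specialize. The result is a non-zero relative 2-cocycle.

2) The cohomology of $L_0$ is carried by $e_0$-invariant cochains, which form the complex $\cC^*\oplus\chi\wedge\cC^*$. Therefore
\begin{equation}\label{abs}
\dim H^1(L_0;V)=b_0+b_1 .
\end{equation}
When $b_0=0$, every class in $H^1(L_0;V)$ has a representative vanishing on $e_0$.

\section{Automatic differentiability}

Let $C:G\to\cH_{\lambda,\mu}$ be an arbitrary 1-cocycle. Denote by $\|A\|_{s,r}\in[0,\infty]$ the norm of $A$ with respect to the $C^s$-norm on $\cF_\lambda$ and the $C^r$-norm on $\cF_\mu$. It decreases with $s$, and for each $A$ and $r$ it is finite for large $s$. Each $f\in G$ acts boundedly for each of these norms.

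\pt{6.1.} We use the following result of Avila \cite{Av} (see \cite[Lemme 1]{Mi} for its extension to higher dimensions). The idea of applying it to automatic continuity is due to Hurtado \cite{Hu}.

\medskip\noindent{\bf Avila's lemma.} {\it There are neighbourhoods $U_n$ of the identity in $G$ and positive integers $\ell_n$ with the following property. For every sequence $f_n\in U_n$, there is a finite set $\Sigma\subset G$ such that each $f_n$ is a word of length at most $\ell_n$ in $\Sigma\cup\Sigma^{-1}$.}

\medskip Let $d_m(f)$ be the $C^m$-distance from $f$ to the identity. The sign $\lesssim$ denotes an inequality up to a constant factor.

\begin{lemma}\label{holder}
For every $r$ there are $s$ and $m$ such that $\|C(f)\|_{s,r}\lesssim d_m(f)^{3/4}$ whenever $d_m(f)$ is small.
\end{lemma}

\begin{proof}
(1) For every $r$, some norm $\|C(f)\|_{s,r}$ is bounded near the identity. Otherwise choose $f_n\in U_n$ with $\|C(f_n)\|_{n,r}>\ell_nn^{\ell_n}$, and take $\Sigma$ as in Avila's lemma. Choose $s$ and $M\ge1$ so that, for $g\in\Sigma\cup\Sigma^{-1}$, both $\|C(g)\|_{s,r}$ and the norm of the action of $g$ are at most $M$. The cocycle identity gives $\|C(f_n)\|_{s,r}\le\ell_nM^{\ell_n}$. This is a contradiction for $n\ge\max(s,M)$.

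(2) Choose $s$ and $m\ge r+s+4$ such that $\|C(f)\|_{s,r+2}\lesssim1$ when $d=d_m(f)$ is small. If $nd$ is small, then $d_m(f^j)\lesssim jd$ for $j\le n$. This follows by induction from $f^{j+1}-\mathrm{id}=(f^j-\mathrm{id})+(f-\mathrm{id})\circ f^j$.

Let $(s',r')$ be $(s,r+2)$ or $(s+1,r+1)$. For $g$ near the identity, the mean value theorem gives $\|g\cdot A-A\|_{s'+1,r'-1}\lesssim d_m(g)\|A\|_{s',r'}$. The identity
$$nC(f)=C(f^n)-\sum_{j<n}\big(f^j\cdot C(f)-C(f)\big)$$
therefore yields
$$\|C(f)\|_{s'+1,r'-1}\lesssim\frac1n+nd\,\|C(f)\|_{s',r'} .$$
With $n\approx d^{-1/2}$ we get $\|C(f)\|_{s+1,r+1}\lesssim d^{1/2}$. With $n\approx d^{-3/4}$ we then get $\|C(f)\|_{s+2,r}\lesssim d^{3/4}$.
\end{proof}

Since $C(gf)-C(g)=g\cdot C(f)$, the map $f\mapsto C(f)\phi$ is continuous, and the operators $C(f)$ are equicontinuous on compact subsets of $G$. Integrals and derivatives of operators are taken below after applying them to a density $\phi$.

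\begin{lemma}\label{der}
The derivative $c(X)=\frac d{dt}\big|_0C(\exp tX)$ exists. It is a 1-cocycle on the Lie algebra of vector fields, the map $(X,\phi)\mapsto c(X)\phi$ is continuous and bilinear, and $c$ determines $C$.
\end{lemma}

\begin{proof}
Put $g_t=\exp tX$ and $A=\int_0^1C(g_t)\,dt$. The cocycle identity gives
$$C(g_t)=\int_t^{t+1}C(g_\tau)\,d\tau-g_t\cdot A .$$
So $c(X)$ exists and equals $C(g_1)-L_XA$. In particular, for each $r$ some norm $\|c(X)\|_{s,r}$ is bounded for $X$ near $0$. Clearly $c(tX)=tc(X)$.

Write $\exp t(X+Y)=\exp tX\,\exp tY\,h_t$. Then $d_m(h_t)=O(t^2)$ for every $m$, so $C(h_t)=O(|t|^{3/2})$ by Lemma \ref{holder}. Hence $c(X+Y)=c(X)+c(Y)$, and continuity follows from the bound above.

Differentiating $C(fg_tf^{-1})$ in $t$ gives
\begin{equation}\label{eqv}
c(f\cdot X)=f\cdot c(X)-L_{f\cdot X}C(f).
\end{equation}
Differentiating this along $f=\exp tY$ gives the cocycle identity for $c$. Finally, $\frac d{dt}C(g_t)=g_t\cdot c(X)$, so $c$ determines $C$ on flows. Flows generate a normal subgroup, which is all of $G$ because $G$ is simple \cite{T2}.
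\end{proof}

\pt{6.2. Reduction to one point.} Put $\gamma(X)=c(X)_o$ for $X\in\fp$. This is a 1-cocycle $\fp\to E$, and $\delta A$ corresponds to $\delta A_o$. Cochains of $\fp$ will always be continuous as bilinear forms in $(X,\phi)$.

Call $C$ {\it normalized} if it vanishes on the rotation group $SO(2)\subset K$. Every cocycle becomes normalized on adding $\delta A$ with $A=\int_{SO(2)}C(R)\,dR$. A normalized cocycle is determined by $\gamma$. Indeed, $c$ kills the generator of rotations, which is complementary to $\fp$, and $c$ is rotation-equivariant by (\ref{eqv}).

If $C$ is normalized and $\gamma=\delta T$, it follows that $C=\delta A^T$. So we have an injection
\begin{equation}\label{inj}
H^1(G;\cH_{\lambda,\mu})\hookrightarrow H^1(\fp;E).
\end{equation}

Let $\fa\subset\fp$ be the ideal of fields with compact support in the affine line. Write $\partial=d/dx$. The fields with compact support in any open interval form a perfect Lie algebra, since
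\begin{equation}\label{perf}
2Y=[\partial,xY]-[x\partial,Y],
\end{equation}
and $\partial$, $x\partial$ may be cut off away from the support of $Y$.

A cocycle $\fp\to V$ takes values in some $V^s$ by continuity. It kills $\fa=[\fa,\fa]$, because $\fa$ acts trivially on $V$. It therefore depends on a finite jet at $o$, and $H^1(\fp;V)=H^1(L_0;V)$.

\pt{6.3. Proof of Theorem 2, Part (i).} Suppose that $C$ takes values in $\cD_{\lambda,\mu}$. The average $\int C(R)\,dR$ and the operators $c(X)$ do not increase supports, so they are differential operators by Peetre's theorem. Coboundaries of differential operators are differentiable. We may thus assume that $C$ is normalized and that $\gamma$ is a cocycle $L_0/L_m\to V^s$ with $m>s$.

Every such cocycle integrates to a smooth cocycle $\Gamma:P_m\to V^s$, because $P_m$ is simply connected. For $f\in G$ and a rotation $R$, let $R'$ be the rotation such that $R^{-1}fR'\in P$. Define $\tilde C$ by
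$$\big(R^{-1}\cdot\tilde C(f)\big)_o=\Gamma(R^{-1}fR').$$
Writing $R^{-1}fgR''=(R^{-1}fR')(R'^{-1}gR'')$ shows that $\tilde C$ is a cocycle. It is differentiable and normalized, and it corresponds to $\gamma$. Hence $C=\tilde C$, and Part (i) is proved.

The same construction shows that
\begin{equation}\label{iso}
H^1(G;\cD_{\lambda,\mu})\cong H^1(L_0;V)=H^1(\fp;V).
\end{equation}

\section{Non-local cocycles}

\pt{7.1.} In the coordinate $x$, the densities that are flat at $o$ form the Schwartz space $\cS$. So $E/V$ is the space $\cS'$ of tempered distributions. With $\nu=1-\lambda$, the action is
$$X\cdot T=XT'+\nu X'T+\mu\chi(X)T .$$
A distribution killed by $\fa$ is zero if $\nu\ne0$, and constant if $\nu=0$.

\begin{proposition}\label{off}
The dimension of $H^1(\fp;\cS')$ is at most the number of cocycles {\rm(\ref{rank})} with weights $(\lambda,\mu)$.
\end{proposition}

\begin{proof}
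(1) Let $\gamma:\fp\to\cS'$ be a cocycle. Since $\partial$ is surjective on $\cS'$, we may subtract a coboundary and assume $\gamma(\partial)=0$. Then $\gamma$ commutes with $\partial$, so on $\fa$ it is convolution with a distribution. By (\ref{perf}) and the cocycle identity, $\gamma(Y)$ is supported in every open interval containing the support of $Y$. Hence $\gamma(Y)=p(Y):=\sum a_jY^{(j)}$ on $\fa$, for some polynomial $p$.

The identity
\begin{equation}\label{p}
p([X,Y])=L_Xp(Y)-L_Yp(X),
\end{equation}
with $L$ acting on $\nu$-densities, is local. So it holds for all smooth $X,Y$ on the line. On $e^{\xi x}$ and $e^{\eta x}$ it says that $a_j\ne0$ is possible only if
$$(\eta-\xi)(\xi+\eta)^j=(\eta+\nu\xi)\eta^j-(\xi+\nu\eta)\xi^j .$$
This holds for $j=1$ and all $\nu$, and for $(j,\nu)=(0,0),(2,1),(3,2)$. There are no other cases: for $j\ge4$, compare the coefficients of $\xi^2\eta^{j-1}$.

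(2) Suppose $\mu\ne0$. Take $X=x\partial$, so that $\chi(X)=-1$. Comparing (\ref{p}) with the cocycle identity for $\gamma$ gives
$$\mu\,p(Y)=Y\cdot\big(p(X)-\gamma(X)\big)\qquad(Y\in\fa).$$
So $\gamma$ agrees on $\fa$ with a coboundary.

Suppose $\mu=0$. On $\fa$, the map $Y\mapsto Y$ is the coboundary of $x$ when $\nu=0$, and $Y\mapsto Y'$ is the coboundary of $1/\nu$ when $\nu\ne0$. Only $Y^{(\nu+1)}$ with $\nu\in\{0,1,2\}$ remains. Thus the restriction of $H^1(\fp;\cS')$ to $\fa$ has dimension at most one for $(\lambda,\mu)=(1-j,0)$, $j=0,1,2$, and is zero otherwise.

(3) A class with trivial restriction has a representative $\gamma$ vanishing on $\fa$. Its values are then killed by $\fa$. So $\gamma=0$ unless $\lambda=1$. For $\lambda=1$, it is a cocycle of $L_0$ with values in the constants, on which $X$ acts by $\mu\chi(X)$.

We may take this cocycle to be $e_0$-invariant. For $\mu=0$ it is then a multiple of $\chi$. For $\mu\neq0$ it is a functional of weight $\mu$ on $L_1/[L_1,L_1]$, a space with basis $e_1,e_2$. We obtain at most one class for $(\lambda,\mu)=(1,j)$, $j=0,1,2$, and none otherwise.
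\end{proof}

\pt{7.2. Proof of Theorem 3.} The dimension of $H^1(G;\cD_{\lambda,\mu})$ is given by (\ref{abs}) and (\ref{iso}).

A non-zero $\fp$-invariant element of $\cS'$ exists only for $(\lambda,\mu)=(1,0)$, and there it lifts to the invariant element $\int$ of $E$. So the sequence
$$0\to H^1(\fp;V)\to H^1(\fp;E)\to H^1(\fp;\cS')$$
is exact. By (\ref{inj}) and (\ref{iso}), the space $H^1(G;\cD_{\lambda,\mu})$ injects into $H^1(G;\cH_{\lambda,\mu})$, and the quotient injects into $H^1(\fp;\cS')$. By Proposition \ref{off}, it remains to show that the cocycles (\ref{rank}) have independent images there.

On $\fa$, the cocycle $\int\sigma_j\phi$ gives a differential operator in $Y$ of order $j+1$. A coboundary $YT'+jY'T$ has lower order. So this class has non-zero restriction to $\fa$.

The cocycle $\sigma_j\int\phi$ gives a cocycle which vanishes on $\fa$, but not on fields with Taylor series $e_j$ at $o$. If it were $\delta T$, then $T$ would be constant and $\delta T(X)=j\chi(X)T$. This vanishes on such fields, a contradiction. Theorem 3 is proved.

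\pt{7.3. Projectively invariant kernels.} A $\fb$-invariant element of $\cS'$ is constant, and it is zero unless $\lambda+\mu=1$. In that case the constant $1$ is the distribution $|z|^{2\lambda-2}=|z|^{-k-1}$ in the coordinate $z$. We use two standard facts about it (see \cite[\S3.2]{Ho}).

(A) For $k=0,2,4,\dots$, it has no homogeneous, that is $e_0$-invariant, extension across $z=0$.

(B) For $k=1,3,5,\dots$, the meromorphic family $|z|^{2\lambda-2}$ is regular at the given $\lambda$. By analytic continuation it provides a $\fb$-invariant extension $T\in E$. The operator $A^T$ is then $K$-invariant, because $K=SO(2)B$.

\begin{lemma}\label{loc}
Let $(\lambda,\mu)\ne(\frac12,\frac12)$. If a class in $H^1(G;\cD_{\lambda,\mu})$ vanishes in $H^1(K;\cH_{\lambda,\mu})$, then it vanishes in $H^1(K;\cD_{\lambda,\mu})$.
\end{lemma}

\begin{proof}
Represent a non-zero class by a normalized cocycle $C$, choosing $\gamma(e_0)=0$ if $b_0=0$ (see 5.4). Suppose $C=\delta A$ on $K$. Then $A$ is rotation-invariant and $\gamma=\delta A_o$ on $\fb$. So the image of $A_o$ in $\cS'$ is $\fb$-invariant. If this image is zero, then $A$ is a differential operator and we are done.

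Otherwise $\lambda+\mu=1$. Since $b_0+b_1\ne0$ and $\lambda\neq\frac12$, we have $k\in\{1,2,3,4\}$. For $k=1,3$, subtract from $A$ a $K$-invariant operator given by (B) to make it differential. For $k=2,4$ we have $b_0=0$, so $A_o$ is $e_0$-invariant. This contradicts (A).
\end{proof}

\pt{7.4. Proof of Theorem 2, Part (ii).} Suppose first that $(\lambda,\mu)$ is not in the list (d). Theorem 3, Lemma \ref{loc} and Part (i) give
$$H^1(G,K;\cH_{\lambda,\mu})=H^1(G,K;\cD_{\lambda,\mu})=H^1_{\rm diff}(G,K;\cD_{\lambda,\mu}).$$
Theorem 1 with $q=1$ then yields the cases (a)--(c).

For the pairs in (d), the dimension is at most one:
\begin{itemize}
\item For $(1,2)$, $(-1,0)$ and $(\frac12,\frac12)$, the whole space $H^1(G;\cH_{\lambda,\mu})$ is one-dimensional by Theorem 3.
\item For $(0,0)$ and $(1,1)$, it is two-dimensional. Its one-dimensional subspace $H^1(G;\cD_{\lambda,\mu})$ does not vanish on $K$, by Lemma \ref{loc} and Theorem 1.
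\item For $(1,0)$, it is two-dimensional, and the class of $\sigma_0\int\phi$ does not vanish on $K$. Otherwise some $T\in\cS'$ would satisfy both $T'=0$ and $xT'=-1$.
\end{itemize}

It remains to show that the cocycles (\ref{six}) are non-trivial. If one of them equals $\delta A$, then $A$ is $K$-invariant. By 7.3, $A$ is a differential operator, except for the pair $(1,0)$, where one may add a multiple of the $G$-invariant operator $\int$. In every case $\delta A$ takes values in differential operators. But none of the kernels (\ref{six}) vanishes identically off the diagonal. Theorem 2 is proved.

\section{Differentiability cannot be dropped in degree two}

Theorem 1 gives $H^2_{\rm diff}(G,K;\cD_{\lambda,\lambda})=0$. For arbitrary cochains the answer is very different.

\begin{proposition}
For every $\lambda$, the classes in $H^2(G;\cD_{\lambda,\lambda})$ that vanish on $K$ form an infinite-dimensional space.
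\end{proposition}

\begin{proof}
The restriction to $K$ of the Godbillon--Vey class in $H^2(G;\R)$ is a multiple of the Euler class. Subtracting that multiple gives a class $\beta$ vanishing on $K$.

Let $G_c$ be the subgroup of diffeomorphisms equal to the identity near $o$. The Euler class vanishes on $G_c$. By theorems of Thurston \cite{T1} and Mather \cite{Ma}, the Godbillon--Vey class, and hence $\beta$, maps $H_2(G_c;\mathbf Z)$ onto $\R$.

For each additive map $\varphi:\R\to\R$, the class $(\varphi\circ\beta)\,\mathrm{Id}\in H^2(G;\cD_{\lambda,\lambda})$ vanishes on $K$. Fix a density $\phi$ with $\phi(o)=1$. The functional $A\mapsto(A\phi)(o)$ on $\cD_{\lambda,\lambda}$ is $G_c$-invariant. It sends the restriction of our class to $\varphi\circ\beta|_{G_c}$, which is non-zero when $\varphi\ne0$. The additive maps $\varphi$ form an infinite-dimensional space.
\end{proof}

\section{Appendix}

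We make (\ref{int}) explicit in degree one. For $k\ge2$, the relative 1-cochains form a one-dimensional space (by 5.2, its dimension is $(k-1)-(k-2)$). It is spanned by the transvectant
$$J_\lambda(w,\phi)=\sum_{i=0}^n(-1)^i\binom ni\frac{(2\lambda+n-1)\cdots(2\lambda+n-i)}{4\cdot5\cdots(i+3)}\,w^{(i)}\phi^{(n-i)},$$
where $n=k-2$ and $w=X'''\in\cF_2$.

The corresponding equivariant 1-form has, at a projective connection $u$, the value $J^u_\lambda$ given by the same expression in a projective coordinate of $u$. In the affine coordinate $x$, one replaces $\phi^{(j)}$ by $\phi_j$, where
$$\phi_0=\phi,\qquad\phi_{j+1}=\phi_j'-\tfrac12\,j(j-1+2\lambda)\,u\,\phi_{j-1},$$
and treats $w$ in the same way with weight $2$ (cf.\ \cite{Z}). In all the cases (a)--(c) of Theorem 2, the generating cocycle is therefore
$$C(f)=\int_0^1J^{tS}_\lambda(S,\cdot)\,dt,\qquad S=S(f^{-1}).$$
For $k\le5$ this recovers the cocycles of \cite{BO}. For $k=6$ and $2\lambda^2+10\lambda+3=0$, it gives the two cocycles missing from that list:
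\begin{align*}
C(f)={}&S\frac{d^4}{dx^4}-(2\lambda+3)S'\frac{d^3}{dx^3}-\big(3\lambda S''+2S^2\big)\frac{d^2}{dx^2}\\
&+\big((2\lambda+1)SS'-(3\lambda+1)S'''\big)\frac d{dx}\\
&-\Big(\lambda+\frac9{28}\Big)S^{(4)}+\Big(\lambda+\frac9{14}\Big)SS''+\Big(\lambda-\frac3{56}\Big)(S')^2-\frac37S^3 .
\end{align*}

\end{document}
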